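\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{esint}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\newcommand*{\Z}{\mathbb{Z}}
\newcommand*{\R}{\mathbb{R}}
\newcommand*{\E}{\mathbb{E}}
\newcommand*{\bA}{\mathbf{A}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\near}{f^{\mathrm{near}}}
\newcommand{\far}{f^{\mathrm{far}}}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}
\title[Variational estimates via the chain rule]{Weighted and vector-valued variational estimates via the chain rule}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of the theorem of Krause and Zorin-Kranich on the weighted, $\ell^q$-valued $r$-variation of ergodic averages, including the weak type $(1,1)$ and BMO endpoints.
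One pointwise inequality, a consequence of the chain rule, replaces the short variations, the reverse H\"older inequality, and the weighted martingale estimates.
\end{abstract}
\maketitle

\section{Introduction}
For a locally integrable function $f$ on $\R^d$, $d\geq 1$, consider the averages over Euclidean balls
\[
A_tf(x)=\fint_{B(x,t)}f=\frac{1}{|B(x,t)|}\int_{B(x,t)}f,\qquad t>0.
\]
Their oscillation in $t$ is measured by the homogeneous and inhomogeneous $r$-variations
\[
\|a\|_{\tilde V^r}=\sup_{t_0<\dots<t_J}\Big(\sum_{j=1}^J|a(t_j)-a(t_{j-1})|^r\Big)^{1/r},
\qquad
\|a\|_{V^r}=\sup_t|a(t)|+\|a\|_{\tilde V^r}.
\]
The unweighted scalar estimates for these quantities are due to Bourgain \cite{Bou89} and to Jones and his coauthors \cite{JKRW98,JRW03,JSW08}.
Krause and Zorin-Kranich \cite{KZ18} extended them to Muckenhoupt weights and sequences of functions.
This note gives a simpler proof of their theorem, without assuming the unweighted scalar case.

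Throughout, $Q$ is a cube with sides parallel to the axes, $\delta_Q$ is its diameter, and $B_Q$ is the concentric ball of radius $\delta_Q$.
We use the maximal functions
\[
M_sF(x)=\sup_{Q\ni x}\Big(\fint_Q|F|^s\Big)^{1/s},
\qquad
M^\sharp F(x)=\sup_{Q\ni x}\inf_c\fint_Q|F-c|.
\]
A positive function $w$ belongs to the class $A_1$, or $A_p$ with $1<p<\infty$, if the respective constant
\[
[w]_{A_1}=\|M_1w/w\|_\infty,
\qquad
[w]_{A_p}=\sup_Q\Big(\fint_Qw\Big)\Big(\fint_Qw^{-1/(p-1)}\Big)^{p-1}
\]
is finite.
These constants decrease as $p$ increases.
We quote two textbook facts about $w\in A_p$, $1<p<\infty$, from \cite[Chapter IV]{GR85}.
By Muckenhoupt's theorem and the openness of the $A_p$ condition, there is $s>1$ such that
\begin{equation}\label{eq:Ms}
\|M_sF\|_{L^p(w)}\lesssim\|F\|_{L^p(w)}.
\end{equation}
By the Fefferman--Stein theorem \cite[Theorem IV.2.20]{GR85}, bounded compactly supported functions $F$ satisfy
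\begin{equation}\label{eq:sharp}
\|F\|_{L^p(w)}\lesssim\|M^\sharp F\|_{L^p(w)}.
\end{equation}
The exponent $s$ and both constants depend only on $d$, $p$, and an upper bound for $[w]_{A_p}$.

For a sequence of numbers $v=(v_i)$, a sequence $a=(a_i)$ of functions of $t$, and a sequence $f=(f_i)$ of functions on $\R^d$, write
\[
|v|_q=\Big(\sum_i|v_i|^q\Big)^{1/q},
\qquad
\|a\|=\Big(\sum_i\|a_i\|_{V^r}^q\Big)^{1/q},
\]
\[
\bA f(x)=(A_tf_i(x))_{i,t},
\qquad
Tf(x)=\|\bA f(x)\|.
\]

\begin{theorem}[{cf.\ \cite[Theorem 1.5]{KZ18}}]\label{thm:var}
Let $r>2$, $1<q<\infty$, and $K=(\frac{r}{r-2})^{1/2}$.
Then
\begin{align}
\sup_{\lambda>0}\lambda\,w\{Tf>\lambda\}&\lesssim K\|f\|_{L^1(\ell^q,w)},
&& w\in A_1,\label{eq:weak}\\
\sup_Q\fint_Q\fint_Q\|\bA f(x)-\bA f(y)\|\dif x\dif y&\lesssim K\|f\|_{L^\infty(\ell^q)},\label{eq:bmo}\\
\|Tf\|_{L^p(w)}&\lesssim K\|f\|_{L^p(\ell^q,w)},
&& w\in A_p,\label{eq:strong}
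\end{align}
where $1<p<\infty$.
The implied constants depend only on $d$, $p$, $q$, and an upper bound for the $A_1$ or $A_p$ constant of $w$.
\end{theorem}

The left-hand side of \eqref{eq:bmo} is the $\BMO(\ell^q(V^r))$ seminorm of $\bA f$, since the double average lies between $\inf_c\fint_Q\|\bA f-c\|$ and twice that number, where $c=(c_{i,t})$ is independent of $x$.
In \cite{KZ18} the theorem is stated with the larger factor $K^2$.
For martingales the factor $K$ appears in \cite{Zor20a}; we do not claim that it is optimal.

The proof in \cite{KZ18} compares the averages with a dyadic martingale through a square function of short variations, which is controlled by a reverse H\"older inequality.
It also uses weighted bounds for the dyadic square function and for Haar multipliers, interpolation of jump inequalities, and extrapolation.
Ma, Torrea, and Xu \cite{MTX17} have another proof of \eqref{eq:weak} and \eqref{eq:strong}, without the dependence on $r$.
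They start from the unweighted theorem of \cite{JRW03}, analyze long and short variations separately, and add an argument from \cite{KZ18} for the vector-valued endpoint.
Sparse domination \cite{Zor20b} gives finer dependence on the weight in the scalar case, and again rests on the square function and the reverse H\"older inequality.

None of these tools is needed below.
Their place is taken by the pointwise inequality
\begin{equation}\label{eq:key}
Tb(x)^\rho\lesssim\Big(\sup_{t>0}|A_tb(x)|_q\Big)^{\rho-1}\int_{\R^d}\frac{|b(y)|_q}{|x-y|^d}\dif y,
\qquad \rho=\min(q,2).
\end{equation}
Its right-hand side contains no variation norm, and the supremum is \emph{outside} the $\ell^q$ norm.
Hence cancellation has to be found in only one average at a time, and sequences are no harder than single functions.
The two off-diagonal estimates of Calder\'on--Zygmund theory then come down to the volume of a spherical shell.

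The remaining ideas are borrowed.
Spherical shells and the choice of an exponent $\rho\leq q$ come from \cite{JRW03,KZ18}.
Sorting cubes by the ratio of size to distance is familiar from rough singular integrals \cite{Chr88}.
The passage from unweighted to weighted bounds through $M^\sharp$ follows the order of \cite{MTX17}, with a power less than one as in \cite{AP94}.
Section~\ref{sec:bounded} is a version of Bourgain's comparison with a semigroup \cite[Section 3]{Bou89} and uses Rota's dilation \cite{Rot62}.

We make some reductions once and for all.
Since $K\geq1$ and the $V^r$ norms decrease in $r$, we take $r\leq3$.
All functions are real-valued.
By monotone convergence and continuity of $t\mapsto A_tf_i(x)$, we may let $i$ range over $\{1,\dots,n\}$ and compute all variation norms on a finite set $I\subset(0,\infty)$ of radii.
No constant will depend on $n$ or $I$.
By Fatou's lemma, applied to the truncations $f1_{\{|f|_q\leq N\}\cap B(0,N)}$, it is then enough to treat bounded compactly supported $f:\R^d\to\R^n$.
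We call these \emph{test functions}.
For a test function $f$, the function $Tf$ is also bounded and compactly supported.

\section{A pointwise interpolation inequality}
The following lemma is a variant of the usual Sobolev embedding for variation norms (see \cite{JSW08} and \cite[Lemma B.1]{KZ18}).
Its advantage is that the derivative occurs only to the first power.

\begin{lemma}\label{lem:chain}
Let $a:(0,\infty)\to\R^n$ be locally absolutely continuous with $a(t)\to0$ as $t\to\infty$, and let $\rho=\min(q,2)$.
Then
\[
\|a\|^\rho\leq16\int_0^\infty|a(t)|_q^{\rho-1}|a'(t)|_q\dif t.
\]
\end{lemma}
For $n=1$ the norms do not depend on $q$, so in that case we may take $\rho=2$.
\begin{proof}
Let $\Phi(u)=|u|^{\rho-1}u$.
For real $u,v$ we have $|u-v|^\rho\leq2|\Phi(u)-\Phi(v)|$: use superadditivity of the $\rho$-th power if the signs agree, and convexity if they do not.
The chain rule for $\Phi\circ a_i$ therefore gives
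\[
|a_i(t_2)-a_i(t_1)|^\rho\leq4\int_{t_1}^{t_2}|a_i|^{\rho-1}|a_i'|,\qquad t_1<t_2.
\]
Summing over consecutive intervals bounds $\|a_i\|_{\tilde V^r}^\rho$, because $\rho\leq r$.
Letting $t_2\to\infty$ bounds $\sup|a_i|^\rho$.
Together,
\[
\|a_i\|_{V^r}^\rho\leq16\int_0^\infty|a_i|^{\rho-1}|a_i'|.
\]
Take the $\ell^{q/\rho}$ norm in $i$ and move it inside the integral by Minkowski's inequality.
The claim follows from H\"older's inequality with $\frac\rho q=\frac{\rho-1}{q}+\frac1q$.
\end{proof}

\begin{corollary}\label{cor:key}
Inequality \eqref{eq:key} holds for every test function $b$ and every $x\in\R^d$.
\end{corollary}
\begin{proof}
Apply Lemma~\ref{lem:chain} to $a(t)=A_tb(x)$.
In polar coordinates one sees that $a$ is locally absolutely continuous and that, for almost every $t$,
\[
|B(0,1)|\,a'(t)=t^{-d}\int_{\partial B(x,t)}b-d\,t^{-d-1}\int_{B(x,t)}b.
\]
By Fubini's theorem, the $\ell^q$ norm of either term on the right has integral over $t>0$ at most $\int|b(y)|_q|x-y|^{-d}\dif y$.
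\end{proof}

\section{An unweighted estimate for bounded functions}\label{sec:bounded}
Orthogonality and the hypothesis $r>2$ enter only through the next statement.

\begin{proposition}\label{prop:bounded}
If $g$ is a scalar test function with $|g|\leq1$, then $|\{Tg>2K\}|\lesssim\|g\|_2^2$.
\end{proposition}
\begin{proof}
Let $W$ be a standard Brownian motion in $\R^d$ and let $H_sg(x)=\E g(x+W_s)$ be the heat semigroup.
By Chebyshev's inequality and $K^r\geq K^2\geq1$, it is enough to prove
\begin{align}
\int\|H_{2t^2}g(x)\|_{V^r_t}^r\dif x&\lesssim K^2\|g\|_2^2,\label{eq:heat}\\
\int\|A_tg(x)-H_{2t^2}g(x)\|_{V^r_t}^2\dif x&\lesssim\|g\|_2^2.\label{eq:error}
\end{align}

Put $S=(\max I)^2$.
For fixed $x$ the random variables
\[
H_{t^2}g(x+W_S-W_{t^2})=\E\big(g(x+W_S)\mid W_S-W_u,\ t^2\leq u\leq S\big)
\]
form a martingale bounded by $1$ as $t$ decreases through $I$.
By Lemma~\ref{lem:lepingle},
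\[
\E\|H_{t^2}g(x+W_S-W_{t^2})\|_{V^r_t}^r\lesssim K^2\,\E g(x+W_S)^2.
\]
Integrating in $x$ and translating by $W_S$, we find
\[
\int\E\|H_{t^2}g(x-W_{t^2})\|_{V^r_t}^r\dif x\lesssim K^2\|g\|_2^2.
\]
Since $\E H_{t^2}g(x-W_{t^2})=H_{2t^2}g(x)$, Jensen's inequality gives \eqref{eq:heat}.

The operator $A_t-H_{2t^2}$ has Fourier multiplier $m(t|\xi|)$, where
\[
m(u)=c_d\int_{-1}^1\cos(uv)(1-v^2)^{(d-1)/2}\dif v-e^{-u^2},\qquad m(0)=0.
\]
One integration by parts shows $|m(u)|+|m'(u)|\lesssim\min(1,1/u)$.
Thus $|m(u)|\lesssim\min(u,1/u)$ and $|um'(u)|\lesssim1$.
A smooth dyadic partition of unity on $(0,\infty)$ splits $m=\sum_{j\in\Z}m_j$, where $m_j$ is real, supported in $[2^{j-1},2^{j+1}]$, and satisfies $|m_j(u)|\lesssim2^{-|j|}$ and $|um_j'(u)|\lesssim1$.

Let $a^j(\cdot,t)$ have Fourier transform $m_j(t|\xi|)\hat g(\xi)$.
The function $a^j(x,t)$ is real and smooth in $t$, and it tends to $0$ as $t\to\infty$ because $\hat g$ is bounded.
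Lemma~\ref{lem:chain} with $\rho=2$, the Cauchy--Schwarz inequality, and Plancherel's theorem give
\begin{align*}
\int\|a^j(x,t)\|_{V^r_t}^2\dif x
&\leq16\,\|a^j\|_{L^2(\mathrm dx\,\mathrm dt/t)}\,\|t\partial_ta^j\|_{L^2(\mathrm dx\,\mathrm dt/t)}\\
&=16\,\|m_j\|_{L^2(\mathrm du/u)}\,\|um_j'\|_{L^2(\mathrm du/u)}\,\|g\|_2^2
\lesssim2^{-|j|}\|g\|_2^2.
\end{align*}
For each $t\in I$ the series $\sum_ja^j(\cdot,t)$ converges in $L^2$ to $A_tg-H_{2t^2}g$.
Taking square roots and summing over $j$ proves \eqref{eq:error}.
\end{proof}

\section{Weak type \texorpdfstring{$(1,1)$}{(1,1)} bounds}
\begin{proposition}\label{prop:weak}
Fix $n$ and $w\in A_1$.
Suppose that all test functions $g$ with $|g|_q\leq1$ satisfy
\begin{equation}\label{eq:good}
w\{Tg>2K\}\lesssim\int|g|_q\,w.
\end{equation}
Then \eqref{eq:weak} holds for this $n$ and this $w$.
\end{proposition}
Proposition~\ref{prop:bounded} supplies the hypothesis for $n=1$ and $w\equiv1$.
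The general case of \eqref{eq:good} will be derived from this one in Section~\ref{sec:strong}.
\begin{proof}
After scaling $f$, our task is to show $w\{Tf>3K\}\lesssim\int|f|_q\,w$.
As in \cite{FS71}, we perform a Calder\'on--Zygmund decomposition according to the size of $|f|_q$.
Let $\mathcal Q$ be the family of maximal dyadic cubes with $\fint_Q|f|_q>2^{-d-1}$, so that $\fint_Q|f|_q\leq1/2$ for $Q\in\mathcal Q$.
Set
\[
b^Q=\Big(f-\fint_Qf\Big)1_Q,\qquad b=\sum_{Q\in\mathcal Q}b^Q,\qquad g=f-b.
\]
Then $b$ and $g$ are test functions, $|g|_q\leq1$ almost everywhere, $\int b^Q=0$, and $\int|b^Q|_q\leq|Q|$.

For $k\geq0$ let $h_k=2^{-kd}\sum_{Q\in\mathcal Q}1_{2^{k+1}B_Q}$.
The $A_1$ condition gives, uniformly in $k$,
\begin{equation}\label{eq:hk}
\int h_kw\lesssim\sum_{Q\in\mathcal Q}|Q|\essinf_Qw\lesssim\int|f|_q\,w.
\end{equation}
In particular, $E=\bigcup_{Q\in\mathcal Q}B_Q$ has $w(E)\lesssim\int|f|_q\,w$.
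By \eqref{eq:good} and $|g|_q\leq|f|_q+1_E$, the same bound holds for $w\{Tg>2K\}$.
Since $K\geq1$, it only remains to prove
\begin{equation}\label{eq:bad}
\int_{\R^d\setminus E}(Tb)^\rho w\lesssim\int|f|_q\,w.
\end{equation}

Fix $x\notin E$ and split $b=\sum_{k\geq0}b^k$, where
\[
b^k=\sum_{Q\in\mathcal Q_k}b^Q,\qquad
\mathcal Q_k=\{Q\in\mathcal Q:x\in2^{k+1}B_Q\setminus2^kB_Q\}.
\]
Every point of a cube $Q\in\mathcal Q_k$ is at distance at least $2^{k-1}\delta_Q$ from $x$.
Hence
\[
\int\frac{|b^k(y)|_q}{|x-y|^d}\dif y\lesssim2^{-kd}\,\#\mathcal Q_k\leq h_k(x).
\]
Because $b^Q$ has mean zero, a cube $Q\in\mathcal Q_k$ contributes to $A_tb^k(x)$ only if it meets the sphere $\partial B(x,t)$.
In that case $\delta_Q\leq2^{1-k}t$, so $Q$ lies within distance $2^{1-k}t$ of the sphere.
The contributing cubes are disjoint, so their total volume is $O(2^{-k}t^d)$.
Therefore
\[
\sup_{t>0}|A_tb^k(x)|_q\lesssim2^{-k}.
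\]
Inserting the last two displays into \eqref{eq:key} yields
\[
Tb(x)\leq\sum_{k\geq0}Tb^k(x)\lesssim\sum_{k\geq0}2^{-k(1-1/\rho)}h_k(x)^{1/\rho}.
\]
Now \eqref{eq:bad} follows from \eqref{eq:hk} and the triangle inequality in $L^\rho(w)$.
\end{proof}

\section{Strong type bounds}\label{sec:strong}
A second application of \eqref{eq:key} gives regularity in the space variable.

\begin{lemma}\label{lem:far}
Let $1<s<\infty$, let $Q$ be a cube, and let $f$ be a test function that vanishes on $B_Q$.
Then for all $x,y,z\in Q$,
\[
\|\bA f(x)-\bA f(y)\|\lesssim_sM_s(|f|_q)(z).
\]
\end{lemma}
\begin{proof}
Write $\mu=M_s(|f|_q)(z)$.
For $k\geq0$ let $f^k$ be the restriction of $f$ to $2^{k+1}B_Q\setminus2^kB_Q$, and put $R=2^k\delta_Q$.
The support of $f^k$ has distance at least $R/2$ from $Q$, and
\[
\|f^k\|_{L^1(\ell^q)}\lesssim R^d\mu,\qquad\|f^k\|_{L^s(\ell^q)}\lesssim R^{d/s}\mu.
\]
The function $b^k=f^k-f^k(\cdot+y-x)$ satisfies $A_tb^k(x)=A_tf^k(x)-A_tf^k(y)$ and
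\[
\int\frac{|b^k(u)|_q}{|x-u|^d}\dif u\lesssim R^{-d}\|f^k\|_{L^1(\ell^q)}\lesssim\mu.
\]
If $t<R/2$, then $A_tb^k(x)=0$.
If $t\geq R/2$, then the symmetric difference of $B(x,t)$ and $B(y,t)$ has volume $O(\delta_Qt^{d-1})=O(2^{-k}t^d)$, and H\"older's inequality gives
\[
|A_tb^k(x)|_q\lesssim t^{-d}(2^{-k}t^d)^{1-1/s}R^{d/s}\mu\lesssim2^{-k(1-1/s)}\mu.
\]
By \eqref{eq:key},
\[
\|\bA f^k(x)-\bA f^k(y)\|=Tb^k(x)\lesssim2^{-k(1-1/s)(1-1/\rho)}\mu,
\]
and we sum over $k$.
\end{proof}

\begin{proposition}\label{prop:strong}
Fix $n$.
If \eqref{eq:weak} holds for $w\equiv1$, then \eqref{eq:strong} holds for all $1<p<\infty$ and $w\in A_p$.
\end{proposition}
\begin{proof}
Choose $s$ as in \eqref{eq:Ms}.
Given a cube $Q$ and $z\in Q$, split $f=\near+\far$ with $\near=f1_{B_Q}$.
For $x\in Q$, Lemma~\ref{lem:far} shows
\[
|Tf(x)-T\far(z)|\leq T\near(x)+\|\bA\far(x)-\bA\far(z)\|\lesssim T\near(x)+M_s(|f|_q)(z).
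\]
With $N=K\int_{B_Q}|f|_q$, the weak type hypothesis gives Kolmogorov's bound
\[
\fint_Q(T\near)^{1/2}\lesssim\int_0^\infty\min\Big(1,\frac{N}{|Q|\lambda^2}\Big)\dif\lambda
=2\Big(\frac N{|Q|}\Big)^{1/2}\lesssim\big(KM_s(|f|_q)(z)\big)^{1/2}.
\]
Since $|\alpha^{1/2}-\beta^{1/2}|\leq|\alpha-\beta|^{1/2}$ for $\alpha,\beta\geq0$, these two estimates imply
\[
M^\sharp\big((Tf)^{1/2}\big)\lesssim\big(KM_s(|f|_q)\big)^{1/2}.
\]
As $w\in A_p\subset A_{2p}$, we can apply \eqref{eq:sharp} with exponent $2p$ and then \eqref{eq:Ms}:
\[
\int(Tf)^pw\lesssim K^p\int M_s(|f|_q)^pw\lesssim K^p\int|f|_q^p\,w.\qedhere
\]
\end{proof}

\begin{proof}[Proof of \eqref{eq:weak} and \eqref{eq:strong}]
First let $n=1$.
Propositions~\ref{prop:bounded} and~\ref{prop:weak} give \eqref{eq:weak} for $w\equiv1$.
Proposition~\ref{prop:strong} then gives the scalar case of \eqref{eq:strong} for all $p$ and $w\in A_p$.

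Now let $n$ be arbitrary, $w\in A_1\subset A_q$, and $|g|_q\leq1$.
The scalar case of \eqref{eq:strong} with $p=q$ yields
\[
w\{Tg>2K\}\leq K^{-q}\sum_i\int(Tg_i)^qw\lesssim\sum_i\int|g_i|^qw\leq\int|g|_q\,w.
\]
This is \eqref{eq:good}, with a constant independent of $n$.
So Proposition~\ref{prop:weak} proves \eqref{eq:weak} in general, and then Proposition~\ref{prop:strong} proves \eqref{eq:strong} in general.
\end{proof}

\section{The BMO bound}
Let $|f|_q\leq1$, fix a cube $Q$, and split $f=\near+\far$ with $\near=f1_{B_Q}$ as before.
The double average in \eqref{eq:bmo} is at most
\[
2\Big(\fint_Q(T\near)^2\Big)^{1/2}+\sup_{x,y\in Q}\|\bA\far(x)-\bA\far(y)\|.
\]
The first term is $O(K)$ by \eqref{eq:strong} with $p=2$ and $w\equiv1$.
The second is $O(1)$ by Lemma~\ref{lem:far} with $s=2$.
This proves \eqref{eq:bmo} and completes the proof of Theorem~\ref{thm:var}.\qed

\appendix
\section{L\'epingle's inequality for bounded martingales}
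Section~\ref{sec:bounded} uses only the following elementary case of L\'epingle's inequality \cite{Lep76}.
Its proof is the standard stopping time argument, cf.\ \cite{PX88,Bou89,Zor20a}.

\begin{lemma}\label{lem:lepingle}
Let $2<r\leq3$ and let $X_0,\dots,X_J$ be a real martingale with $|X_j|\leq1$.
Then
\[
\E\|X\|_{V^r}^r\lesssim\frac r{r-2}\,\E X_J^2.
\]
\end{lemma}
\begin{proof}
Given $\lambda>0$, put $\tau_0=0$ and let $\tau_{k+1}$ be the first $j>\tau_k$ with $|X_j-X_{\tau_k}|\geq\lambda/2$, or $\infty$ if there is none.
Let $N_\lambda$ be the number of $k\geq1$ with $\tau_k<\infty$.
The increments of the martingale $(X_{\min(\tau_k,J)})_k$ are orthogonal, so
\[
(\lambda/2)^2\,\E N_\lambda\leq\E(X_J-X_0)^2\leq\E X_J^2.
\]
If $j<j'$ and $|X_{j'}-X_j|\geq\lambda$, then $(j,j']$ contains some $\tau_k$.
Indeed, otherwise $X_j$ and $X_{j'}$ would both be at distance less than $\lambda/2$ from the same $X_{\tau_k}$.
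Thus, along any increasing sequence of times, at most $N_\lambda$ increments have size at least $\lambda$.
No increment exceeds $2$, so the layer cake formula gives
\[
\E\|X\|_{\tilde V^r}^r\leq r\int_0^2\lambda^{r-1}\,\E N_\lambda\dif\lambda
\leq4r\,\E X_J^2\int_0^2\lambda^{r-3}\dif\lambda\leq\frac{8r}{r-2}\,\E X_J^2.
\]
To pass to the inhomogeneous norm, use $\sup_j|X_j|\leq|X_J|+\|X\|_{\tilde V^r}$ and $|X_J|^r\leq X_J^2$.
\end{proof}

\end{document}
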